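\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cL}{\mathcal L_{\kappa,M}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[One input for all diffusivities]{Stable recovery of every Lipschitz diffusivity from one final state with a fixed input}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R30; Secondary 35K20, 35B60}
\keywords{Inverse parabolic problem, final state, Lipschitz stability, universal input, unique continuation}

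\begin{document}

\begin{abstract}
We construct one boundary input for the heat equation such that the state at any single positive time determines every positive Lipschitz diffusivity with known boundary values. The input depends only on the domain and can be supported in any boundary patch. It gives Lipschitz stability from $H^2$ data to $L^2$ coefficients on every uniformly elliptic Lipschitz-bounded class, in all dimensions $n\ge2$. Lin and Lin proved this estimate on $C^{1,\alpha}$-bounded classes with an input that depends on the class and on the observation time. We also show that their experiment requires no boundary values of the coefficient, and that its rate can be chosen without a regularity bound.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Om\subset\R^n$, $n\ge2$, is open, bounded, connected, and smooth. The temperature of a body with scalar diffusivity $a=a(x)>0$ satisfies
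\begin{equation}\label{eq:heat}
\begin{cases}
\partial_tu-\Div(a\nabla u)=0&\text{in }\Om\times(0,\infty),\\
u=g&\text{on }\partial\Om\times(0,\infty),\\
u(\cdot,0)=h&\text{in }\Om.
\end{cases}
\end{equation}
We denote the solution at time $t$ by $u_a(t)$. Alessandrini \cite[Problem~8.2]{Al} asked whether, for suitable $g$ and $h$, the state $u_a(T)$ and the boundary values of $a$ determine $a$.

At time $T$, equation \eqref{eq:heat} is a transport equation for $a$ whose source $\partial_tu_a(T)$ is not observed and depends nonlocally on $a$. This dependence can be made small by adapting the input or the time to a priori bounds on $a$. For an experiment that is fixed before any bounds are given, no such small parameter is available.

\subsection{Related results}

The closest result is \cite[Theorem~1.1]{LL}. For a given $T_*>0$ and a given uniformly elliptic bounded set in $C^{1,\alpha}(\overline\Om)$, Lin and Lin take $h=1$ and $g=\e^{\lambda t}$ and prove
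\begin{equation}\label{eq:stab}
\norm{a_1-a_2}_{L^2(\Om)}\le C_*\norm{u_{a_1}(T)-u_{a_2}(T)}_{H^2(\Om)},\qquad T\ge T_*,
\end{equation}
for coefficients with equal boundary traces. Their rate $\lambda$ depends on $T_*$, the ellipticity constant, and the $C^{1,\alpha}$ bound. Earlier, Isakov \cite{Is} obtained uniqueness in one dimension, and Triki \cite{Tr} obtained Lipschitz stability for large $T$ under a spectral gap condition. Energy identities for the ratio of two coefficients, which we also use, appear in \cite{BCDPW} for the elliptic problem and in \cite{LL}.

A second line of work assumes that the coefficient is known on an open subset of the domain. Analyticity in time then converts final data into data on a space-time cylinder, and the Carleman method of Bukhgeim and Klibanov \cite{BK} applies; see \cite[Section~3.3.3]{Kl}. Cristofol and Kawano \cite{CK} combine this with a compactness--uniqueness argument to obtain Lipschitz stability for a potential. We borrow these ideas, but here the coefficient is not known on any open subset of $\Om$.

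\subsection{Main results}

Let $\norm{\cdot}_p$ denote the norm of $L^p(\Om)$. For $0<\kappa<1$ and $M>0$, put
\[
\cL=\{a\in W^{1,\infty}(\Om):\kappa\le a\le\kappa^{-1},\ \norm{\nabla a}_\infty\le M\}.
\]
This set contains the class considered in \cite{LL}.

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\partial\Om$ be relatively open, $x_0\in\Gamma$, and $0<\beta<1$. There is $k\in C^\beta(\partial\Om)\cap C^\infty(\partial\Om\setminus\{x_0\})$, with $0\le k\le1$ and $\supp k\subset\Gamma$, such that the experiment
\[
h=0,\qquad g(x,t)=t\,k(x)
\]
has the following properties.
\begin{enumerate}[(i)]
\item Let $a_1,a_2$ be positive Lipschitz functions on $\overline\Om$ that agree on $\Gamma$. If $u_{a_1}(T)=u_{a_2}(T)$ for some $T>0$, then $a_1=a_2$.
\item For all $\kappa,M$ and $T_*>0$, there is $C_*$ such that \eqref{eq:stab} holds for all $a_1,a_2\in\cL$ that agree on $\partial\Om$.
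\end{enumerate}
\end{theorem}

Thus the a priori bounds and the time enter only the stability constant. If the ellipticity constant is known, one can instead dispense with the boundary values.

\begin{theorem}\label{thm:exp}
Given $\kappa$ and $T_*>0$, there is $\lambda_0=\lambda_0(\Om,\kappa,T_*)$ such that, for every $\lambda\ge\lambda_0$, the experiment $h=1$, $g=\e^{\lambda t}$ has the following properties.
\begin{enumerate}[(i)]
\item Let $a_1,a_2\in H^1(\Om)$ take values in $[\kappa,\kappa^{-1}]$. If $u_{a_1}(T)=u_{a_2}(T)$ for some $T\ge T_*$, then $a_1=a_2$.
\item For every $M$, there is $C_*$ such that \eqref{eq:stab} holds for all $a_1,a_2\in\cL$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:sharp}, the data norm in Theorem~\ref{thm:main}(ii) cannot be lowered in the Sobolev scale, and the boundary hypothesis cannot be omitted. The constant there comes from compactness and is not explicit. We do not decide whether some other input gives \eqref{eq:stab} on all classes without boundary values, or whether $k$ can be smooth.

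\subsection{Ideas of the proof}

Suppose that two final states agree. The time derivatives $w_j=\partial_t^j(u_{a_1}-u_{a_2})(T)$ solve an infinite chain of elliptic equations. The difference $b=a_1-a_2$ solves a transport equation with source $w_1$ along the gradient of the final state.

We give $k$ a cusp at $x_0$ with ripples at every dyadic scale. For every coefficient, the cusp dominates the final state at small scales. It creates short gradient lines with both ends on $\Gamma$, where $b=0$, so a weighted mean of $w_1$ vanishes on each of them. If some $w_j$ vanished only to finite order at $x_0$, rescalings of $w_1$ would converge to a nonzero polynomial. There are enough short lines to exclude every polynomial.

The ripples are chosen so that the gradient still has a component toward $x_0$. A radial Carleman weight then suits both the transport equation and the chain, and $b$ vanishes near $x_0$. The same estimate shows that the gradient cannot point out of the support of $b$. The gradient flow expands the measure $a_2\,dx$, and this forces the support to be empty. The argument applies to weak limits of normalized differences, which gives stability.

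\medskip\noindent\textbf{Organization of the paper.}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:exp} in Section~\ref{sec:exp}. Section~\ref{sec:sharp} treats optimality.

\section{Global recovery with a fixed input}\label{sec:main}

\subsection{Construction of the boundary profile}

We may assume that $x_0=0$ and that $e_n$ is the inner normal there. Write $x=(x',x_n)$ and $\mathbb H=\{x_n\ge0\}\setminus\{0\}$. Let $B_\rho$ be the ball of radius $\rho$ about $0$.

\begin{lemma}\label{lem:profile}
There are a cone $\mathcal C=\{x_n>-\delta|x|\}$, $\delta>0$, and a real harmonic function $H$ on $\mathcal C$ such that
\begin{equation}\label{eq:H}
H(2x)=2^\beta H(x),\qquad x\cdot\nabla H\le-c|x|^\beta,\qquad |D^jH|\le C_j|x|^{\beta-j}\quad(j\ge0),
\end{equation}
with $c>0$. Moreover, for every real polynomial $W\ne0$, there is a Lipschitz function $\phi$ with compact support in $\mathbb H$ such that
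\begin{equation}\label{eq:first-integral}
\nabla H\cdot\nabla\phi=0\ \text{ a.e. in }\mathbb H,\qquad\int_{\mathbb H}W\phi\,dx\ne0.
\end{equation}
\end{lemma}

\begin{proof}
Consider functions $G(s)=s^\beta\gamma(\log_2s)$ with $\gamma$ bounded and $1$-periodic. Since $\beta<1$, the function $-G(|x'|)$ has a Poisson integral $H$ in the upper half-space, and $H(2x)=2^\beta H(x)$. If $G$ is smooth near $s$, then $\partial_nH$ equals
\[
\mathcal NG(s)=c_n\,\mathrm{p.v.}\!\int_{\R^{n-1}}\frac{G(s)-G(|y'|)}{|se_1-y'|^n}\,dy',\qquad c_n>0,
\]
on $\{|x'|=s,\ x_n=0\}$. For the staircase $G(s)=2^{\beta\lfloor\log_2s\rfloor}$, this tends to $+\infty$ as $s\downarrow1$ and to $-\infty$ as $s\uparrow2$. Fix two points of $(1,2)$ at which it has opposite signs. Now mollify $G$ in the variable $\log s$, add a small positive multiple of $s^\beta$, and approximate $\gamma$ in $C^2$ by a trigonometric polynomial. If these successive changes are small, the two signs persist by dominated convergence. We obtain a real analytic $G$ with $G'>0$ such that $\mathcal NG$ takes both signs.

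For this $G$, the function $x\cdot\nabla H$ is the Poisson integral of $-|x'|G'(|x'|)$, so it is negative on $\mathbb H$. By the Cauchy--Kovalevskaya theorem and Schwarz reflection, $H$ extends harmonically across $\{x_n=0\}\setminus\{0\}$. Dyadic scaling gives the cone and \eqref{eq:H}. The analytic function $\mathcal NG$ satisfies $\mathcal NG(2s)=2^{\beta-1}\mathcal NG(s)$. It therefore changes from negative to positive at isolated zeros $s_j=2^js_0$, $j\in\mathbb Z$.

The function $H$ depends only on $s=|x'|$ and $x_n$. Its harmonicity provides a stream function $S(s,x_n)$, $s>0$, with
\[
\partial_sS=s^{n-2}\partial_nH,\qquad\partial_nS=-s^{n-2}\partial_sH.
\]
Then $\nabla S\cdot\nabla H=0$. On $x_n=0$ we have $\partial_sS=s^{n-2}\mathcal NG$ and $\partial_nS=s^{n-2}G'>0$. Hence each $(s_j,0)$ is a strict local minimum point of $S$ in $\{x_n\ge0\}$.

Write $W=x_n^m(Q(x')+O(x_n))$ with a polynomial $Q\ne0$. Choose a unit vector $\theta\in\R^{n-1}$ with $Q(s\theta)\not\equiv0$, and then $j$ with $Q(s_j\theta)\ne0$. Near $(s_j\theta,0)$ put
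\[
\phi=\eta(x'/|x'|)\,\bigl(S(s_j,0)+\eps-S\bigr)_+,
\]
and put $\phi=0$ elsewhere. Here $\eta\ge0$ is smooth and supported near $\theta$, with $\eta(\theta)=1$. If $\eps$ and $\supp\eta$ are small, then $W$ has a strict sign on $\supp\phi\cap\{x_n>0\}$. This proves \eqref{eq:first-integral}.
\end{proof}

Set $H(0)=0$. Choose $\delta_0>0$ so that $\partial\Om\cap B_{\delta_0}\subset\Gamma$, the set $\overline\Om\cap B_{\delta_0}$ lies in $\mathcal C\cup\{0\}$, and $-\frac12\le H\le0$ on this set. At $x\in\partial\Om$, the tangential part of the vector $x$ is $x^\top=x+O(|x|^2)$. After decreasing $\delta_0$, we thus have $x^\top\cdot\nabla H<0$ at boundary points with $0<|x|<\delta_0$. Define
\[
k(x)=\chi(|x|)(1+H(x)),\qquad x\in\overline\Om,
\]
where $\chi$ is smooth, nonincreasing, equal to $1$ near $0$, and zero on $[\delta_0/2,\infty)$. Its trace is the profile in Theorem~\ref{thm:main}. Since $x^\top\cdot x\ge0$,
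\begin{equation}\label{eq:tangential}
\text{the tangential gradient of $k$ has no zero on }\{x\in\partial\Om\setminus\{0\}:k(x)>0\}.
\end{equation}

\subsection{Uniform estimates and positivity}

In this subsection, constants are uniform for $a,a_1,a_2\in\cL$ and $T\ge T_*$. Let $L_a=-\Div(a\nabla)$ with Dirichlet conditions. For $2\le p<\infty$, the operators $L_a^{-1}:L^p\to W^{2,p}\cap H_0^1$ are uniformly bounded \cite[Chapter~9]{GT}. The semigroup $\e^{-tL_a}$ is holomorphic and contractive on $L^p$ in a sector $\Sigma=\{|\arg t|<\theta_p\}$, where $\theta_p<\pi/2$ depends only on $p$ \cite[Theorem~3.13]{Ou}. The spectral theorem and duality give
\begin{equation}\label{eq:smoothing}
\norm{\e^{-tL_a}\Div F}_2\le C|t|^{-1/2}\e^{-c|t|}\norm F_2,\qquad t\in\Sigma.
\end{equation}

Fix $n<p<n/(1-\beta)$. Then $\nabla k\in L^p$, and $\Delta k$ is bounded. Hence the $a$-harmonic extension $k_a=k+L_a^{-1}\Div(a\nabla k)$ satisfies $\norm{k_a-k}_{W^{2,p}}\le C$. The solution for the experiment of Theorem~\ref{thm:main} is
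\begin{equation}\label{eq:solution}
u_a(t)=tk_a-L_a^{-1}(I-\e^{-tL_a})k_a.
\end{equation}
This formula and Cauchy's inequalities give
\begin{equation}\label{eq:regular}
\norm{u_a(t)-tk}_{W^{2,p}}\le C(1+|t|),\qquad\norm{\partial_t^j(u_a-tk)(T)}_{W^{2,p}}\le C^jj!,
\end{equation}
for $t\in\Sigma$ and $j\ge1$. Recall that $W^{2,p}$ embeds compactly in $C^1(\overline\Om)$. If $a_\ell\in\cL$ converge uniformly to $a$, then $L_{a_\ell}^{-1}\to L_a^{-1}$ in norm from $H^{-1}$ to $H_0^1$. If also $T_\ell\to T<\infty$, it follows that
\begin{equation}\label{eq:continuity}
\partial_t^j(u_{a_\ell}-tk)(T_\ell)\to\partial_t^j(u_a-tk)(T)\quad\text{in }C^1(\overline\Om),\qquad j\ge0.
\end{equation}
Indeed, convergence holds in $L^2$ by \eqref{eq:solution}, and \eqref{eq:regular} supplies compactness.

\begin{lemma}\label{lem:positive}
One has $0<\partial_tu_a\le1$ in $\Om\times(0,\infty)$, and
\begin{equation}\label{eq:nondegenerate}
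\partial_tu_a(T)+T^{-2}|\nabla u_a(T)|^2\ge c|x|^{2\beta-2}\quad\text{in }\Om.
\end{equation}
\end{lemma}

\begin{proof}
The function $v=\partial_tu_a=(I-\e^{-tL_a})k_a$ solves the heat equation with initial value $0$ and boundary value $k$. The weak and strong maximum principles give $0<v\le1$. Also $v(t+s)-v(t)=\e^{-tL_a}v(s)\ge0$, so $v(t)$ and $u_a(t)/t$ are nondecreasing in $t$.

By \eqref{eq:H} and \eqref{eq:regular}, estimate \eqref{eq:nondegenerate} holds in a fixed neighborhood of $0$. Suppose its left side tends to zero along $(a_\ell,T_\ell,x_\ell)$. We may assume that $a_\ell\to a$ uniformly, $x_\ell\to x_*\ne0$, and $u_{a_\ell}(T_\ell)/T_\ell-k\to V-k$ in $C^1$. Monotonicity and \eqref{eq:continuity} give $\partial_tu_a(x_*,T_*)=0$ and $V\ge u_a(T_*)/T_*$. Thus $x_*\in\partial\Om$, $V(x_*)=k(x_*)=0$, and $\nabla V(x_*)=0$.

Take a ball in $\Om$ with center $z$ and radius $R<\sqrt{T_*}$ that is tangent to $\partial\Om$ at $x_*$. For large $\mu$, the function $\e^{-\mu(|x-z|^2+T_*-t)}-\e^{-\mu R^2}$ is a subsolution for $R/2<|x-z|<R$ and $T_*-R^2<t\le T_*$. By comparison, a small positive multiple of it lies below $u_a$. Hence $V$ has a positive inner normal derivative at $x_*$, a contradiction.
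\end{proof}

Put $\norm b_*=\norm{|x|^{\beta-1}b}_2$, so that $\norm b_2\le C\norm b_*$. Given $a_1,a_2$, write
\[
b=a_1-a_2,\quad w=u_{a_1}-u_{a_2},\quad w_j=\partial_t^jw(T),\quad U_j=\partial_t^ju_{a_2}(T),\quad X=a_2\nabla U_0.
\]
Then $\Div X=U_1$, $w_j\in H^2\cap H_0^1$, and
\begin{equation}\label{eq:chain}
\Div(a_1\nabla w_j+b\nabla U_j)=w_{j+1},\qquad j\ge0.
\end{equation}

\begin{lemma}\label{lem:difference}
One has
\begin{equation}\label{eq:analytic}
\norm{w_j}_{H^1}\le C^jj!\,\norm b_*\quad(j\ge1),\qquad\norm{Tw_1-w_0}_2\le C\norm b_*.
\end{equation}
If $b=0$ on $\partial\Om$, then
\begin{equation}\label{eq:fredholm}
\norm b_*\le C(\norm{w_0}_{H^2}+\norm{w_1}_2).
\end{equation}
\end{lemma}

\begin{proof}
In $\Sigma$ we have $\partial_tw+L_{a_1}w=\Div(b\nabla u_{a_2})$, with $w(0)=0$ and $\norm{b\nabla u_{a_2}(t)}_2\le C(1+|t|)\norm b_*$. Duhamel's formula along rays and \eqref{eq:smoothing} give $\norm{w(t)}_2\le C(|t|^{1/2}+|t|)\norm b_*$. By Cauchy's inequalities,
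\[
\norm{w_j}_2\le C^jj!\,\norm b_*\quad(j\ge1),\qquad\norm{\partial_tw(t)}_2\le C(1+t^{-1/2})\norm b_*\quad(t>0).
\]
Testing \eqref{eq:chain} with $w_j$ gives the $H^1$ bound.

The function $z_a=t\partial_tu_a-u_a=L_a^{-1}(I-\e^{-tL_a}-tL_a\e^{-tL_a})k_a$ is bounded in $W^{2,p}$ for $t>0$. It solves $\partial_tz_a+L_az_a=\partial_tu_a$ with $z_a(0)=0$. Therefore
\[
Tw_1-w_0=\int_0^T\e^{-(T-t)L_{a_1}}\bigl(\partial_tw(t)+\Div(b\nabla z_{a_2}(t))\bigr)\,dt.
\]
The exponential decay of the semigroup and \eqref{eq:smoothing} complete the proof of \eqref{eq:analytic}.

Finally, let $r=b/a_2$ vanish on $\partial\Om$, and set $D=\Div(rX)=w_1+L_{a_1}w_0$. Test $\Div X=U_1$ with $r^2\phi$ and use $X\cdot\nabla r=D-rU_1$. This gives
\[
\int_\Om r^2(U_1\phi-X\cdot\nabla\phi)\,dx=2\int_\Om rD\phi\,dx,\qquad\phi\in H^1(\Om).
\]
For $\phi=2-U_0/T\in[1,2]$, the left side is at least $c\norm r_*^2$ by \eqref{eq:nondegenerate}. This proves \eqref{eq:fredholm}.
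\end{proof}

\subsection{The limiting system}\label{sec:limit}

The last term in \eqref{eq:fredholm} will be removed by the following result. In it, $b$ need not equal $a_1-a_2$.

\begin{proposition}\label{prop:linear}
Let $a_1,a_2$ be positive and Lipschitz on $\overline\Om$, let $T>0$, and define $U_j$ and $X$ as above. Let $b$ and $w_j\in H_0^1(\Om)$, $j\ge1$, be real functions with $\norm b_*<\infty$ and $\norm{w_j}_{H^1}\le C^jj!$. Assume that \eqref{eq:chain} holds for $j\ge1$ and that
\begin{equation}\label{eq:transport}
\int_\Om b\nabla U_0\cdot\nabla\phi\,dx=-\int_\Om w_1\phi\,dx
\end{equation}
for every Lipschitz $\phi$ with compact support in $\Om\cup\Gamma$. Then $b=0$, and hence $w_1=0$.
\end{proposition}

We work under these hypotheses until the proposition is proved in Section~\ref{sec:end}. Constants may now depend on the given functions. Put $r=b/a_2$.

\begin{lemma}\label{lem:square}
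For the same test functions,
\[
\int_\Om r^2(X\cdot\nabla\phi-U_1\phi)\,dx=-2\int_\Om rw_1\phi\,dx.
\]
\end{lemma}

\begin{proof}
Extend $r$ and $w_1$ by zero. Away from $0$, extend $X$ locally as an $H^1$ field. By \eqref{eq:transport}, $\Div(rX)=w_1$ near every point of $(\Om\cup\Gamma)\setminus\{0\}$. The commutator lemma \cite[Lemma~II.1]{DL} states that $X\cdot\nabla r_\delta-(X\cdot\nabla r)_\delta\to0$ in $L^1_{\rm loc}$ for $X\in H^1_{\rm loc}$ and $r\in L^2_{\rm loc}$, where the subscript denotes mollification. For $\Theta(s)=s^2/(1+\eps s^2)$, the chain rule and $\delta\to0$ give
\[
\Div(\Theta(r)X)=\Theta'(r)w_1+(\Theta(r)-r\Theta'(r))U_1
\]
near these points. The identity extends across $0$, because $\Theta$ is bounded and $\rho^{-1}\int_{\Om\cap B_\rho}|X|\le C\rho^{n+\beta-2}\to0$. Since $r^2|X|\in L^1$, we may let $\eps\to0$ by dominated convergence.
\end{proof}

We treat interior and boundary points together by using \emph{charts}. An interior chart is a ball compactly contained in $\Om$, with coordinates $y=x$. At a point of $\Gamma$, we use boundary normal coordinates $x=\Psi(y)$ on a half-ball whose flat part has closure in $\Gamma$. We take $D\Psi(0)$ orthogonal, and equal to $I$ if the center is $x_0$. The Euclidean metric becomes a matrix $\mathsf g$ with $\mathsf g_{in}=\delta_{in}$. We extend $a_1,a_2,\mathsf g,U_j$ evenly and $r,w_j$ oddly in $y_n$ to the full ball. In either type of chart, set
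\[
J=\sqrt{\det\mathsf g},\qquad A=a_1J\mathsf g^{-1},\qquad Y_j=a_2J\mathsf g^{-1}\nabla_yU_j.
\]
The matrix $A$ is symmetric, uniformly elliptic, and Lipschitz. Since $w_j$ has zero trace, its extension is in $H^1$. In the whole chart we have
\begin{gather}
\Div(rY_0)=Jw_1,\qquad\Div(A\nabla w_j+rY_j)=Jw_{j+1}\quad(j\ge1),\label{eq:local}\\
\int r^2(Y_0\cdot\nabla\phi-JU_1\phi)\,dy=-2\int Jrw_1\phi\,dy\label{eq:square}
\end{gather}
for compactly supported Lipschitz $\phi$. For $j\ge1$, estimate \eqref{eq:regular} gives $|Y_j|\le C^jj!\,|y|^{\beta-1}$ in the chart centered at $x_0$. All other charts are taken away from $x_0$, so that $Y_0$ is bounded and $|Y_j|\le C^jj!$ there.

Let $K\subset\overline\Om$ be the support of $r$. In a chart, $K$ denotes the support of the extension. By \eqref{eq:local}, every $w_j$ vanishes outside $K$.

\subsection{Continuation from a point}

We call $v$ \emph{flat} at $z$ if $\int_{|y-z|<\rho}|v|^2\,dy=O(\rho^N)$ for every $N$. The next lemma adapts a known Carleman estimate to divergence-form sources, in the spirit of \cite{IP}, and to small parameters.

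\begin{lemma}\label{lem:carleman}
Let $A$ be symmetric, uniformly elliptic, and Lipschitz on $B_1$, with $A(0)=I$. There are $C$, $R_0\in(0,\frac12)$, and a weight $\omega(y)=\varphi(|y|)$, with $\varphi(0)=0$ and $C^{-1}\le\varphi'\le1$ on $[0,1]$, that depend only on $n$ and the bounds for $A$ and have the following property. Suppose that $\Div(A\nabla v+F)=q$, where $v,\nabla v,F,q\in L^2$ are supported in $B_{R_0}$ and flat at $0$. Then, with $\norm v_{(\tau)}=\norm{\omega^{-\tau}v}_{L^2(B_1)}$,
\begin{equation}\label{eq:carleman}
\tau^{3/2}\norm v_{(\tau)}\le C\bigl(\norm q_{(\tau-1)}+\tau\norm F_{(\tau)}\bigr),\qquad\tau=1,2,\dots.
\end{equation}
\end{lemma}

\begin{proof}
We use the estimate of Escauriaza and Vessella \cite{EV} in the form \cite[Theorem~2.1]{NRT}. Let $\varphi(s)=s\exp(-\int_0^s(1-\e^{-\mu t})\,dt/t)$. For suitable $\mu,\tau_0,C$, depending only on $n$ and the bounds for $A$, it gives
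\begin{equation}\label{eq:EV}
\tau^{3/2}\norm f_{(\tau+1/2)}\le C\norm{\Div(A\nabla f)}_{(\tau-1)},\qquad\tau\ge\tau_0,
\end{equation}
for $f\in H^2$ with compact support in $B_1\setminus\{0\}$. Note that $\norm\cdot_{(\tau)}$ increases with $\tau$.

Let $\tau\ge\tau_0$. For a large fixed $\Lambda$, the form
\[
(f,\psi)\mapsto\int_{B_1}A\nabla(\omega^\tau f)\cdot\nabla(\omega^{-\tau}\psi)+\Lambda\tau^2\omega^{-2}f\psi\,dy
\]
is bounded and coercive, uniformly in $\tau$, on the completion of $C_c^\infty(B_1\setminus\{0\})$ in the norm $\norm{\nabla f}_{(0)}+\tau\norm f_{(1)}$. The Lax--Milgram theorem gives $\eta=\omega^\tau f$ with
\[
-\Div(A\nabla\eta)+\Lambda\tau^2\omega^{-2}\eta=\Div F\ \text{ in }B_1\setminus\{0\},\qquad\norm{\nabla\eta}_{(\tau)}+\tau\norm\eta_{(\tau+1)}\le C\norm F_{(\tau)}.
\]
Thus $\Div(A\nabla(v-\eta))=q-\Lambda\tau^2\omega^{-2}\eta$. Take $\chi_0\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Then $\tilde v=v-\chi_0\eta$ is locally $H^2$ away from $0$, and
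\[
\norm{\Div(A\nabla\tilde v)}_{(\tau-1)}\le\norm q_{(\tau-1)}+C\tau\norm F_{(\tau)}.
\]
Since $\norm{\nabla\tilde v}_{(\tau)}+\norm{\tilde v}_{(\tau+1)}<\infty$, the error from cutting off $\tilde v$ in $B_\eps$ tends to zero with $\eps$. So \eqref{eq:EV} applies to $\tilde v$. Together with the bound for $\eta$, it proves \eqref{eq:carleman}.

For the finitely many $\tau<\tau_0$, we use the method of \cite{Ko} with $s=\tau+\frac14$. Substitute $y=\e^t\theta$ and $v=\e^{(s-n/2)t}V$. On spherical harmonics of degree $\ell$, the operator $|y|^2\Delta$ becomes the Fourier multiplier
\[
(i\xi+s-n/2-\ell)(i\xi+s+n/2-2+\ell).
\]
Its modulus is comparable to $1+\xi^2+\ell^2$, since $s-n/2\notin\mathbb Z$. The operator is therefore an isomorphism from $H^1$ to $H^{-1}$ on $\R\times S^{n-1}$. Applied to $\Delta v=q-\Div(F+(A-I)\nabla v)$, this gives
\[
\norm v_{(s)}+\norm{\nabla v}_{(s-1)}\le C_s\bigl(\norm q_{(s-2)}+\norm F_{(s-1)}+R_0\norm{\nabla v}_{(s-1)}\bigr).
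\]
For small $R_0$ the last term is absorbed, and \eqref{eq:carleman} follows.
\end{proof}

\begin{lemma}\label{lem:radial}
For each chart there is $R_0>0$ with the following property. Let $\sigma(y)=|A(z)^{-1/2}(y-z)|$, and let $E=\{\sigma<R\}$, $R\le R_0$, be contained in the chart. Assume that $r$ and all $w_j$ are flat at $z$, that $|Y_j|\le C^jj!/\sigma$ in $E$ for $j\ge1$, and that
\[
Y_0\cdot\nabla\sigma\le-c<0\quad\text{a.e. on }K\cap E.
\]
Then $r=0$ in $E$.
\end{lemma}

\begin{proof}
An affine change of variables preserves the form of \eqref{eq:local} and \eqref{eq:square}, so let $z=0$ and $A(0)=I$. Extend $A$ from $\overline{B_R}$ by the nearest point projection, and take $R_0$ and $\omega$ from Lemma~\ref{lem:carleman}. The fields $rY_j$, $j\ge1$, are flat. So are the $\nabla w_j$, by Caccioppoli's inequality. Fix $R'<R$ and a radial nonincreasing $\chi\in C_c^\infty(B_R)$ equal to $1$ on $B_{R'}$. Put $\omega_1=\varphi(R')$.

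In \eqref{eq:square}, take $\phi=\chi^2\min\{\omega^{-2N-1},m\}$ and let $m\to\infty$. The term containing $\nabla\chi$ is nonnegative, so
\[
cN\norm{\chi r}_{(N+1)}^2\le C\norm{\chi r}_{(N+1)}^2+C\norm{\chi r}_{(N+1)}\norm{\chi w_1}_{(N)}.
\]
For large integers $N$, we obtain
\begin{equation}\label{eq:weighted-r}
N\norm{\chi r}_{(N+1)}\le C\norm{\chi w_1}_{(N)}.
\end{equation}

Set $\tau_j=N+1-j$ and $m_j=\norm{\chi w_j}_{(\tau_j)}$ for $1\le j\le N+1$. By \eqref{eq:local},
\[
\Div\bigl(A\nabla(\chi w_j)+\chi rY_j-w_jA\nabla\chi\bigr)=\chi Jw_{j+1}+\nabla\chi\cdot(A\nabla w_j+rY_j).
\]
Apply \eqref{eq:carleman} with $\tau=\tau_j$. By \eqref{eq:weighted-r}, we have $\tau_j\norm{\chi rY_j}_{(\tau_j)}\le C^jj!\,m_1$. Also $\omega\ge\omega_1$ on $\supp\nabla\chi$. Hence, with $C$ independent of $j$ and $N$,
\[
m_j\le\tau_j^{-3/2}\bigl(Cm_{j+1}+C^jj!\,(m_1+N\omega_1^{-N})\bigr),\qquad1\le j\le N.
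\]
The last norm is unweighted, so $m_{N+1}\le C^{N+1}(N+1)!$. Iteration gives
\[
m_1\le\frac{C^{2N+1}(N+1)!}{(N!)^{3/2}}+(m_1+N\omega_1^{-N})\sum_{j=1}^N\frac{C^{2j}j!}{(\tau_1\cdots\tau_j)^{3/2}}.
\]
The first term tends to zero as $N\to\infty$. Since $\tau_1\cdots\tau_j\ge N(j-1)!\ge j!$, the sum is at most $N^{-1/2}\sum_{j\ge1}C^{2j}((j-1)!)^{-1/2}$, which also tends to zero. Thus $\norm{\chi w_1}_{(N)}\le N\omega_1^{-N}$ for all large $N$. This forces $w_1=0$ in $B_{R'}$. As $R'<R$ is arbitrary, $w_1=0$ in $B_R$, and \eqref{eq:weighted-r} gives $r=0$ there.
\end{proof}

\subsection{Vanishing at the singular point}

The approximation of solutions by polynomials at a zero of finite order goes back to Bers \cite{Be}. We apply it to the whole chain.

\begin{lemma}\label{lem:start}
The point $x_0$ does not belong to $K$.
\end{lemma}

\begin{proof}
Work in the chart centered at $x_0$, where $\Psi(y)=y+O(|y|^2)$. By \eqref{eq:H} and \eqref{eq:regular},
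\begin{equation}\label{eq:field}
Y_0(y)=Ta_2(0)\nabla H(y)+O(1),\qquad y_n>0.
\end{equation}
Since $y\cdot Y_0$ is even in $y_n$, we have $y\cdot Y_0\le-c|y|^\beta$ in a ball $B_{\rho_0}$. By Lemma~\ref{lem:radial}, it suffices to prove that $r$ and all $w_j$ are flat at $0$.

Write $[v]_\rho=\rho^{-n/2}\norm v_{L^2(B_\rho)}$. By truncation, we may take $\phi=(\rho^\beta-|y|^\beta)_+$ in \eqref{eq:square}. After decreasing $\rho_0$, this gives $\int_{B_\rho}|y|^{2\beta-2}r^2\le C\rho^\beta\int_{B_\rho}|rw_1|$ for $\rho\le\rho_0$. Hence $[|y|^{\beta-1}r]_\rho\le C\rho[w_1]_\rho$, and
\begin{equation}\label{eq:r-small}
[r]_\rho\le C\rho^{2-\beta}[w_1]_\rho,\qquad[rY_j]_\rho\le C_j\rho[w_1]_\rho.
\end{equation}
In particular, $r$ is flat if $w_1$ is.

Suppose that some $w_j$ is not flat. In what follows, $\rho$ and $R$ are integer powers of $2$. For some integer $N\ge n$, the function $m(\rho)=\sum_{j=1}^N\rho^{2j}[w_j]_\rho$ is not $O(\rho^N)$. Taking successive maxima of $\rho^{-N}m(\rho)$, we find $\rho_\ell\to0$ with
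\[
\rho_\ell^{-N}m(\rho_\ell)\to\infty,\qquad m(R\rho_\ell)\le R^Nm(\rho_\ell)\quad\text{for }1\le R\le\rho_0/\rho_\ell.
\]
Define
\[
W_j^\ell(y)=\frac{\rho_\ell^{2j}w_j(\rho_\ell y)}{m(\rho_\ell)},\qquad F_j^\ell(y)=\frac{\rho_\ell^{2j+1}(rY_j)(\rho_\ell y)}{m(\rho_\ell)}.
\]
Then $\sum_{j\le N}[W_j^\ell]_1=1$. For $j\le N$ and $R$ as above, we have $[W_j^\ell]_R\le R^N$ and
\[
\Div\bigl(A(\rho_\ell y)\nabla W_j^\ell+F_j^\ell\bigr)=J(\rho_\ell y)W_{j+1}^\ell.
\]
For fixed $R$, estimate \eqref{eq:r-small} gives $[F_j^\ell]_R\le C_jR\rho_\ell^{2j}[W_1^\ell]_R\to0$. Also $[W_{N+1}^\ell]_R\le C\rho_\ell^{2N+2-n/2}/m(\rho_\ell)\to0$.

By Caccioppoli's inequality and Rellich's theorem, $W_j^\ell\to W_j$ in $L^2_{\rm loc}(\R^n)$ along a subsequence. The limits satisfy
\[
a_1(0)\Delta W_j=W_{j+1}\quad(j\le N),\qquad W_{N+1}=0,\qquad\sum_{j\le N}[W_j]_1=1.
\]
Thus $W_1$ is a nonzero tempered solution of $\Delta^NW_1=0$, and so it is a polynomial.

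Take $\phi$ from Lemma~\ref{lem:profile} for $W=W_1$, with support in $B_R$. Use $\phi(y/\rho_\ell)$ in \eqref{eq:transport}. Since $\rho_\ell$ is a power of $2$, the leading term of \eqref{eq:field} annihilates this test function. By \eqref{eq:r-small},
\[
\Bigl|\int_{\mathbb H}J(\rho_\ell y)W_1^\ell\phi\,dy\Bigr|\le\frac{C\rho_\ell[r]_{R\rho_\ell}}{m(\rho_\ell)}\le C\rho_\ell^{1-\beta}[W_1^\ell]_R\to0.
\]
Hence $\int_{\mathbb H}W_1\phi=0$, contrary to \eqref{eq:first-integral}.
\end{proof}

\subsection{Propagation and pairwise comparison}\label{sec:end}

Following Bony \cite{Bo}, we study $K$ through its exterior normals.

\begin{lemma}\label{lem:contact}
In a chart away from $x_0$, let $\psi$ be smooth and let $\psi|_K$ have a local maximum at $y_*\in K$. Then there is no $c>0$ such that $Y_0\cdot\nabla\psi\ge c$ a.e. near $y_*$.
\end{lemma}

\begin{proof}
Suppose there is, and put $\xi=\nabla\psi(y_*)$. Since $Y_0$ is bounded, $Y_0\cdot\xi\ge c/2$ near $y_*$, and in particular $\xi\ne0$. For $y\in K$ near $y_*$, we have $\xi\cdot(y-y_*)\le C|y-y_*|^2$. For small $\delta>0$, the contraction principle gives a point $z=y_*+\delta A(z)\xi$. Define $\sigma$ as in Lemma~\ref{lem:radial}. The ellipsoid $\{\sigma\le\sigma(y_*)\}$ is given by
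\[
A(z)^{-1}(y-y_*)\cdot(y-y_*)\le2\delta\,\xi\cdot(y-y_*).
\]
For small $\delta$, it meets $K$ only at $y_*$. Hence $r$ and all $w_j$ vanish near $z$. Moreover, $\nabla\sigma(y_*)$ is a negative multiple of $\xi$. If $R$ is slightly larger than $\sigma(y_*)$, then $K\cap\{\sigma<R\}$ lies so close to $y_*$ that $Y_0\cdot\nabla\sigma\le-c'<0$ a.e. on it. Lemma~\ref{lem:radial} gives $y_*\notin K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Suppose $K\ne\emptyset$, and let $U^*=\max_KU_0$. Every neighborhood of a point of $K$ meets $K\cap\Om$ in positive measure. So $U^*>0$ by Lemma~\ref{lem:positive}.

Assume first that the maximum is attained at $x_*\in\partial\Om$. Then $k(x_*)>0$, so $x_*\in\Gamma$, and $x_*\ne x_0$ by Lemma~\ref{lem:start}. In a chart centered at $x_*$, as $y\to0$,
\[
\nabla U_0=(\xi',\xi_n\sgn y_n)+o(1),\qquad Y_0=a_2(x_*)(\xi',\xi_n\sgn y_n)+o(1),
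\]
where $\xi'\ne0$ by \eqref{eq:tangential}. Let $\eta_\eps\ge0$ be a radial mollifier, and put $\psi_\eps=U_0*\eta_\eps-|y|^2$. Then $\psi_\eps|_K$ has local maxima at points $y_\eps\to0$. The mollification of $\sgn y_n$ has the sign of $y_n$. Therefore $Y_0\cdot\nabla\psi_\eps\ge a_2(x_*)|\xi'|^2/2$ in a fixed neighborhood of $0$ for all small $\eps$. This contradicts Lemma~\ref{lem:contact}.

Consequently, $K_1=K\cap\{U_0\ge c_1\}$ is a compact subset of $\Om$ for some $c_1<U^*$. Fix $c_2\in(c_1,U^*)$, and put
\[
d=\dist(\cdot,K),\qquad\phi_\eps=(U_0-c_2)_+(1-d/\eps)_+.
\]
For small $\eps$ and $x\in\supp\phi_\eps$, every nearest point $y\in K$ lies in $K_1$, by uniform continuity of $U_0$. The supports thus stay in a fixed compact set $K_2\subset\Om$. Lemma~\ref{lem:contact} with $\psi=-|\cdot-x|^2$ gives $X(y)\cdot(x-y)\le0$. For almost every such $x\notin K$ we have $\nabla d(x)=(x-y)/d(x)$, so Morrey's inequality yields
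\[
X(x)\cdot\nabla d(x)\le|X(x)-X(y)|\le C\,d(x)\,\mathcal M(x).
\]
Here $n<q<p$, and $\mathcal M^q$ is the Hardy--Littlewood maximal function of $|\nabla X|^q$ restricted to a compact neighborhood of $K_2$ in $\Om$. Since $X\in W^{1,p}_{\rm loc}(\Om)$, we have $\mathcal M\in L^p$. Using $X\cdot\nabla U_0\ge0$, we get
\[
\int_KU_1(U_0-c_2)_+\le\int_\Om U_1\phi_\eps=-\int_\Om X\cdot\nabla\phi_\eps\le C\int_{K_2\cap\{0<d<\eps\}}\mathcal M\longrightarrow0.
\]
But $U_1>0$ in $\Om$, and $K\cap\{U_0>c_2\}$ has positive measure. Hence $K=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $b=a_1-a_2$ vanishes on $\Gamma$, then \eqref{eq:chain} with $j=0$ gives
\begin{equation}\label{eq:weak-zero}
\int_\Om b\nabla U_0\cdot\nabla\phi\,dx=-\int_\Om(w_1+L_{a_1}w_0)\phi\,dx
\end{equation}
for Lipschitz $\phi$ with compact support in $\Om\cup\Gamma$. When $w_0=0$, Proposition~\ref{prop:linear} applies by \eqref{eq:analytic}. This proves (i).

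For (ii), estimates \eqref{eq:analytic} and \eqref{eq:fredholm} give $\norm b_*\le C\norm{w_0}_{H^2}+CT^{-1}\norm b_*$. Hence $\norm b_*\le C\norm{w_0}_{H^2}$ for all $T$ beyond some $T_1$. Suppose that no such bound holds for $T\in[T_*,T_1]$. Then there are $a_1^\ell,a_2^\ell,T_\ell$ such that, after dividing $b^\ell$ and $w_j^\ell$ by $\norm{a_1^\ell-a_2^\ell}_*$,
\[
\norm{b^\ell}_*=1,\qquad\norm{w_0^\ell}_{H^2}\to0.
\]
Along a subsequence, $a_i^\ell\to a_i\in\cL$ uniformly, $T_\ell\to T$, and $|x|^{\beta-1}b^\ell\rightharpoonup|x|^{\beta-1}b$ in $L^2$. By \eqref{eq:analytic}, we may also assume that $w_j^\ell\to w_j$ weakly in $H_0^1$ and strongly in $L^2$ for each $j\ge1$, with $\norm{w_j}_{H^1}\le C^jj!$. Estimate \eqref{eq:fredholm} shows that $w_1\ne0$.

By \eqref{eq:continuity}, $|x|^{1-\beta}\nabla U_j^\ell\to|x|^{1-\beta}\nabla U_j$ uniformly. We can therefore pass to the limit in \eqref{eq:chain} and \eqref{eq:weak-zero}. Proposition~\ref{prop:linear} gives $w_1=0$, a contradiction.
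\end{proof}

\section{Unknown boundary values}\label{sec:exp}

In this section, $h=1$, $g=\e^{\lambda t}$, and $T\ge T_*$. The coefficients are measurable, with values in $[\kappa,\kappa^{-1}]$. Constants depend only on $\Om,\kappa,T_*$ unless indicated. With $v_a(t)=\e^{-tL_a}1$, we have, as in \cite[Section~2.2]{LL},
\begin{equation}\label{eq:exp}
u_a(t)=\e^{\lambda t}-\lambda\int_0^t\e^{\lambda(t-s)}v_a(s)\,ds,\qquad\partial_tu_a=\lambda(u_a-v_a).
\end{equation}

We use two classical facts. First, if $a$ is extended by $1$, its heat kernel on $\R^n$ has two-sided Gaussian bounds that depend only on $n$ and $\kappa$ \cite{Ar}, and it dominates the Dirichlet kernel. Second, $v_a$ is uniformly H\"older continuous on $\overline\Om\times[T_*/2,\infty)$ in the parabolic metric, with some exponent $\alpha>0$ \cite[Chapter~III, Theorem~10.1]{LSU}.

Integrating the Gaussian lower bound over $\R^n\setminus\Om$ gives $1-v_a(T_*/2)\ge c_0>0$. Since $v_a\le1$ is nonincreasing in time, \eqref{eq:exp} yields
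\begin{equation}\label{eq:nu}
\partial_tu_a(T)=\lambda(1-v_a(T))+\lambda^2\int_0^T\e^{\lambda(T-s)}(1-v_a(s))\,ds\ge\nu:=c_0\lambda\e^{\lambda T_*/2}.
\end{equation}
For $\eta\in L^\infty(\Om)$, let
\[
\mathcal E\eta=\int_0^T\e^{-sL_{a_1}}\Div\bigl(\eta\nabla v_{a_2}(T-s)\bigr)\,ds.
\]
By Duhamel's formula, $\mathcal E(a_1-a_2)=v_{a_1}(T)-v_{a_2}(T)$.

\begin{lemma}\label{lem:E}
There is $C_0\ge1$ such that $\norm{\mathcal E\eta}_\infty\le C_0\norm\eta_\infty$. If $a_2\in\cL$, then also $\norm{\mathcal E\eta}_q\le C_M\norm\eta_2$, where $q=2n/(n-1)$.
\end{lemma}

\begin{proof}
Let $\mathsf p(s,x,y)$ be the Dirichlet heat kernel of $a_1$, and write $v=v_{a_2}$. For the first assertion, it suffices to bound
\[
\int_0^T\!\int_\Om|\nabla_y\mathsf p(s,x,y)|\,|\nabla v(y,T-s)|\,dy\,ds
\]
uniformly in $x$. The part $s\ge T_*/8$ is bounded by the Cauchy--Schwarz inequality, the energy inequalities, and the Gaussian upper bound. For $\rho^2=2^{-i}T_*/8$, $i\ge1$, tile $\R^n$ by cubes $Q$ of side $\rho$. The parabolic Caccioppoli inequality gives
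\[
\int_{\rho^2}^{2\rho^2}\!\!\int_{Q\cap\Om}|\nabla_y\mathsf p|^2\le C\rho^{-n}\e^{-c\dist(x,Q)^2/\rho^2},\qquad
\int_{\rho^2}^{2\rho^2}\!\!\int_{Q\cap\Om}|\nabla v(T-s)|^2\le C\rho^{n+2\alpha}.
\]
For the second estimate, subtract a constant from $v$ if $2Q\subset\Om$, and use $|v|\le C\rho^\alpha$ on $2Q\cap\Om$ otherwise. Summing over $Q$, the times $\rho^2\le s\le2\rho^2$ contribute at most $C\rho^\alpha$. This is summable in $i$.

Let $a_2\in\cL$ and $p>n$. Then $\norm{v(t)}_{W^{2,p}}\le C_M/t$ and $0\le v\le1$. The Gagliardo--Nirenberg inequality gives $\norm{\nabla v(t)}_\infty\le C_Mt^{-\gamma}$ with $\gamma=\frac12+\frac n{2p}<1$. The spectral theorem and interpolation give $\norm{\e^{-sL_{a_1}}\Div F}_{H^{1/2}}\le Cs^{-3/4}\e^{-cs}\norm F_2$. Integration in $s$ and the embedding $H^{1/2}\subset L^q$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Take $\lambda_0=2T_*^{-1}\log(4C_0/(\kappa c_0))$, so that $2\lambda C_0/(\kappa\nu)\le\frac12$ for $\lambda\ge\lambda_0$. Write
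\[
b=a_1-a_2,\quad r=b/a_2\in H^1\cap L^\infty,\quad w_0=u_{a_1}(T)-u_{a_2}(T),\quad X=a_2\nabla u_{a_2}(T).
\]
By \eqref{eq:exp} and \eqref{eq:nu}, $f=\Div X$ is bounded, $f\ge\nu$, and
\begin{equation}\label{eq:D}
D:=\Div(rX)=(L_{a_1}+\lambda)w_0-\lambda\mathcal Eb.
\end{equation}

Suppose $D=D'+D''$ with $D'\in L^2$ and $D''\in L^\infty$. Put
\[
m=\norm{D''}_\infty/\nu,\qquad\zeta=(|r|-m)_+\sgn r,\qquad\Theta=\tfrac12\zeta^2+m|\zeta|.
\]
Then $r\nabla\zeta=\nabla\Theta$ and $r\zeta-\Theta=\zeta^2/2$. The function $\phi=\min\{1,(\e^{\lambda T}-u_{a_2}(T))/\eps\}$ is nonnegative and belongs to $H_0^1$. It satisfies $X\cdot\nabla\phi\le0$ and tends to $1$ a.e. as $\eps\to0$. Integration by parts gives
\[
\int_\Om D\zeta\phi\,dx=\int_\Om f\Theta\phi\,dx-\frac12\int_\Om\zeta^2X\cdot\nabla\phi\,dx\ge\nu\int_\Om\Theta\phi\,dx.
\]
No boundary condition on $r$ is used. Letting $\eps\to0$, we obtain
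\begin{equation}\label{eq:split}
\norm\zeta_2\le2\nu^{-1}\norm{D'}_2,\qquad\norm{r-\zeta}_\infty\le\nu^{-1}\norm{D''}_\infty.
\end{equation}
If $w_0=0$, take $D'=0$. Then $\norm b_\infty\le\lambda C_0(\kappa\nu)^{-1}\norm b_\infty\le\frac14\norm b_\infty$, which proves (i).

For (ii), consider the norm
\[
\mathsf N(\eta)=\inf\{\Lambda\norm{\eta'}_2+\norm{\eta''}_\infty:\eta=\eta'+\eta''\},
\]
which is equivalent to the $L^2$ norm. Let $\eta'$ be bounded with $\norm{\eta'}_2=1$. By Lemma~\ref{lem:E}, the part of $\mathcal E\eta'$ where $|\mathcal E\eta'|>\Lambda/2$ has $L^2$ norm at most $C_M^{q/2}(\Lambda/2)^{1-q/2}$. Since $q>2$, we can fix $\Lambda=\Lambda(M)$ so that this is at most $\frac12$. Then $\mathsf N(\mathcal E\eta')\le\Lambda$. It follows that $\mathsf N(\mathcal Eb)\le C_0\mathsf N(b)$, with $C_0$ independent of $M$. Now \eqref{eq:D} and \eqref{eq:split} give
\[
\mathsf N(b)\le\frac2{\kappa\nu}\mathsf N(D)\le\frac{2\Lambda}{\kappa\nu}\norm{(L_{a_1}+\lambda)w_0}_2+\frac12\mathsf N(b).
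\]
Absorbing the last term proves \eqref{eq:stab}.
\end{proof}

\section{Optimality of the data norm and the boundary hypothesis}\label{sec:sharp}

We return to the input of Section~\ref{sec:main} and write $u$ for the solution with $a=1$. Perturbations that oscillate across gradient lines were used in \cite[Section~5]{LL} to prove the analogue of part (i) below.

\begin{theorem}\label{thm:sharp}
Fix $T>0$. For each of the following statements, there are smooth coefficients $a_N\not\equiv1$ that satisfy it and tend to $1$ in $C^\infty(\overline\Om)$.
\begin{enumerate}[(i)]
\item $a_N=1$ near $\partial\Om$, and $\norm{u_{a_N}(T)-u(T)}_{H^s}=o(\norm{a_N-1}_2)$ for every $s<2$.
\item $\norm{u_{a_N}(T)-u(T)}_{H^2}=o(\norm{a_N-1}_2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The state $U=u(T)$ is smooth on $\overline\Om\setminus\{0\}$. In the proof of Lemma~\ref{lem:profile}, a level curve $S=S(s_0,0)+\eps$ near $(s_0,0)$ is a trajectory of $\nabla H$ that meets $\{x_n=0\}$ transversally at both ends. By \eqref{eq:field} and continuous dependence, $\nabla U$ has a trajectory with the same property at a small dyadic scale. On a thin tube of neighboring trajectories, choose coordinates $(\theta,\eta)\in\R\times\R^{n-1}$ with $\nabla U=\partial_\theta$ and with $\{\theta=0\}$ compactly contained in $\Om$. Put
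\[
b_N=\chi_1(\theta)\chi_2(\eta)\cos(N\eta_1)\exp\Bigl(-\int_0^\theta\Delta U\,d\theta'\Bigr)
\]
in the tube and $b_N=0$ elsewhere. Here $\chi_2\ne0$ is smooth with small support. For (i), take $\chi_1\ne0$ smooth and supported near $0$. For (ii), take $\chi_1=1$. The functions $b_N$ are uniformly bounded and tend weakly to zero, while $\norm{b_N}_2$ has a positive limit. Moreover, $\Div(b_N\nabla U)$ is uniformly bounded, and it vanishes in case (ii).

Let $a_N=1+\eps_Nb_N$ with $\eps_N\downarrow0$ sufficiently fast, and put $w_j^N=\eps_N^{-1}\partial_t^j(u_{a_N}-u)(T)$. By \eqref{eq:analytic}, $w_1^N$ is bounded in $H^1$. Since $L_{a_N}w_0^N=\Div(b_N\nabla U)-w_1^N$, the sequence $w_0^N$ is bounded in $H^2$. For $\psi\in L^2$,
\[
\int_\Om w_0^N\psi\,dx=-\int_0^T\!\int_\Om b_N\nabla u(t)\cdot\nabla\e^{-(T-t)L_{a_N}}\psi\,dx\,dt\longrightarrow0,
\]
because the last gradient converges strongly in $L^2(\Om\times(0,T))$ by the energy inequality. Compactness gives $w_0^N\to0$ in $H^s$ for $s<2$, which proves (i). In case (ii), $w_1^N=-L_{a_N}w_0^N$ tends to zero in $H^{-1}$ and is bounded in $H^1$. It therefore tends to zero in $L^2$, and elliptic regularity gives $w_0^N\to0$ in $H^2$.
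\end{proof}

\end{document}
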